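\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\k}{\Bbbk}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\compl}{\mathrm{c}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
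\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\supp}{supp}

\title[Twisted jump loci determine the $\Sigma$-invariants]
{Twisted jump loci of infinite rank determine the $\Sigma$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Suciu bounded the Bieri--Neumann--Strebel--Renz invariants of a
finite complex by the tropicalized jump loci of bounded representations
of finite rank. We replace their inclusion by an exact formula, valid for
every such complex and in every degree. It computes the union of the
tropicalized jump loci of all non-archimedean Banach representations of
a given distortion. Distortion zero gives precisely the complement of
the $\Sigma$-invariant, and positive distortion gives the optimal bound
for unbounded representations. In degree one, we show that the complex
jump locus of a single permutation representation determines the BNS
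invariant of any finitely generated group. For subgroup separable groups
the Hilbert sum of the finite regular representations suffices.
Infinite rank cannot be avoided: for a $\Z$-linear hyperbolic group with
empty BNS invariant, every tropical bound of finite rank is vacuous.
This answers a question of Liu and Suciu. We also show that integral
representations with infinite image can do better than those with finite
image, which settles a second problem of theirs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Throughout, $q\ge 1$ and $X$ is a connected, countable CW-complex with
finite $q$-skeleton, fundamental group $G$, and $b_1(X)>0$. For
$Z\subseteq H^1(X;\R)$, we write $\rS(Z)$ for the image of
$Z\setminus\{0\}$ in the character sphere $\rS(G)$. A representation
$\sigma$ of $G$ over a field $\k$ has a twisted jump locus
\[
\VV^{\le q}(X,L_\sigma)=\{\rho\in\Hom(G,\k^\times)\mid
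H_i(X;\sigma\otimes\rho)\ne 0\text{ for some } i\le q\}.
\]
The main theorem of Liu and Suciu \cite[Thm.~5.5]{LS} is the inclusion
\begin{equation}\label{eq:LS}
\Sigma^q(X;\Z)\subseteq
\rS\big(\Trop(\VV^{\le q}(X,L_\sigma))\big)^{\compl}.
\end{equation}
There $X$ is finite, the valuation on $\k$ is rational, and $\sigma$ has
finite rank and determinant of valuation zero. In addition, $\sigma$ is
\emph{bounded}: the valuations of all its matrix entries have a common
lower bound. They prove that these bounds together are sharp for
$3$-manifolds. They then ask when the integral representations compute
$\Sigma^q(X;\Z)$, and in particular whether they always do so for $q=1$
\cite[Question~1.3]{LS}.

We remove all the hypotheses on the valuation and on $\sigma$, and show
that the resulting bound is attained for every $X$ and every $q$
(Theorem~\ref{thm:A}). In degree one, equality already holds over $\C$,
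for one unitary representation (Theorem~\ref{thm:B}). Both results use
representations of infinite rank. Theorem~\ref{thm:C} shows that they
must, and answers the question for $q=1$ in the negative.

\subsection{What is new in the proof}
The upper bounds come from the $\chi$-increasing chain maps of Bieri and
Renz \cite{BR} and a Neumann series. The work lies in the two converses.

For the first, we must pass from a completion of $\Z G$ to a valued
field. When $G$ is abelian, this is the valuation theorem of
Bieri--Strebel and Bieri--Groves \cite{BS,BG}. Lemma~\ref{lem:val} is a
version for arbitrary groups and for completions weighted by word length.
The valuation is read off from the growth rate of $1/p$ on a simple module.

For the second, we use the $\R$-tree formed by the components of the
half-spaces of a Cayley graph. The link between such trees and
$\Sigma^1$ is due to Brown \cite{Br}. An exponentially weighted form of
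the usual cocycle of a tree gives an action by similarities on a Hilbert
space; compare the embeddings of trees in hyperbolic spaces in
\cite{BIM}. We transfer its cohomology to permutation representations by
means of a Laplacian over the group algebra, a device familiar from
property~(T) \cite{Oz,BN}.

\subsection{BNSR invariants and homology jump loci}
The $\Sigma$-invariants were defined for groups in \cite{BNS,BR} and for
spaces in \cite{FGS}. Papadima and Suciu \cite{PS} bounded them by means
of rank-one jump loci. Suciu \cite{Su21} gave a tropical bound over
$\C$, and Liu and Liu \cite{LL} one over $\Z$. The inclusion
\eqref{eq:LS} contains these bounds. Twisted Novikov homology had been
studied earlier by Pajitnov \cite{Pa}, and the bounds from finite covers
have since been applied to profinite questions by Suciu \cite{Su26}.

Equality in degree one is known for special classes, among them
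metabelian groups \cite{BS,BG}, K\"ahler groups \cite{LL}, and
$3$-manifold groups \cite{FV,LS}. For finitely presented subgroup
separable (LERF) groups, Hughes and Kielak \cite{HK} proved that twisted
Alexander polynomials detect which integral characters have finitely
generated kernel. They also noted that this fails for the wreath product
of an infinite simple group with $\Z$, a group which is neither finitely
presented nor residually finite.

\subsection{The main theorem}\label{ss:main}
Fix a finite symmetric generating set $E$ of $G$, with word length $|g|$.
Let $\k$ be a field with a valuation $\upsilon\colon\k^\times\to\R$,
complete for the absolute value $e^{-\upsilon}$. A \emph{non-archimedean
Banach representation} $\sigma$ is an action of $G$ by bounded operators
on a nonzero, complete, ultrametrically normed $\k$-vector space. Its
\emph{distortion} and its tropicalized jump locus are
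\[
\ell(\sigma)=\max_{s\in E}\log\|\sigma(s)\|\ge 0,\qquad
\Trop(\VV^{\le q}(X,L_\sigma))=
\overline{\{\upsilon\circ\rho\mid\rho\in\VV^{\le q}(X,L_\sigma)\}}.
\]
A representation of finite rank over any valued field will be regarded
over a complete, algebraically closed, nontrivially valued extension.
The set just defined is then the tropical variety used in \cite{LS}; see
\cite[Thms.~3.2.3 and 3.2.4]{MS}.

For $\ell\ge0$, let $\lambda_{\k,\ell}$ be the left regular
representation on the functions $f\colon G\to\k$ with
$|f(g)|e^{\ell|g|}\to0$, normed by $\max_g|f(g)|e^{\ell|g|}$. Its
distortion is at most $\ell$.

Let $C_*=C_*(\widetilde X;\Z)$. It is a complex of free right
$\Z G$-modules, based by lifts of the cells. A \emph{$q$-deformation} is
a tuple $\phi=(\phi_0,\dots,\phi_q)$ of matrices of the form
\[
\phi_i=1-\partial_{i+1}h_i-h_{i-1}\partial_i,
\]
where the maps $h_i\colon C_i\to C_{i+1}$ are $\Z G$-linear and
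$h_{-1}=0$. Its support is the finite set of group elements that occur in
the entries. The \emph{speed} of $w\in H^1(X;\R)$ is
\[
\kappa^q(w)=\sup\{\ell\ge0\mid\text{some $\phi$ has $w(g)>\ell|g|$
for all $g\in\supp\phi$}\},
\]
with $\sup\emptyset=0$. This function is continuous and positively
homogeneous, and it is positive exactly on the rays that belong to
$\Sigma^q(X;\Z)$ (Lemma~\ref{lem:speed}).

\begin{theoremalph}\label{thm:A}
\leavevmode
\begin{enumerate}
\item Every non-archimedean Banach representation $\sigma$ satisfies
\[
\Trop(\VV^{\le q}(X,L_\sigma))\subseteq\{w\mid\kappa^q(w)\le\ell(\sigma)\}.
\]
\item For every $\ell\ge0$, with $\K$ ranging over the complete valued fields,
\[
\bigcup_\K\Trop(\VV^{\le q}(X,L_{\lambda_{\K,\ell}}))
=\{w\mid\kappa^q(w)\le\ell\}.
\]
\end{enumerate}
Thus $\kappa^q(w)$ is the least distortion of a representation whose
tropicalized jump locus contains $w$, and
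\begin{equation}\label{eq:main}
\Sigma^q(X;\Z)=\rS\Big(\bigcup_\K
\Trop(\VV^{\le q}(X,L_{\lambda_{\K,0}}))\Big)^{\compl}.
\end{equation}
\end{theoremalph}

A bounded representation has distortion zero for the equivalent norm
$\sup_g\|\sigma(g)x\|$. So part (1) contains \eqref{eq:LS}, for arbitrary
real valuations. It also applies to every unbounded
$\sigma\colon G\to\GL_r(\k)$, with
$\ell(\sigma)=-\min_{s,i,j}\upsilon([\sigma(s)]_{ij})$.

\subsection{Complex coefficients}
For a representation $\sigma$ by bounded operators on a complex Banach
space, the \emph{amoeba} of the jump locus is
$\{-\log|\rho|\mid\rho\in\VV^{\le q}(X,L_\sigma)\}$. Let
$\LL^q(X,\sigma)\subseteq\rS(G)$ be the set of limit directions of
sequences that tend to infinity in the amoeba. In finite rank this is the
spherical image of the tropical variety for the trivial valuation on $\C$
\cite[\S1.4]{MS}. Consider the Hilbert sums
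\[
\Pi=\bigoplus_U\ell^2(G/U),\qquad \Pi_\fin=\bigoplus_N\ell^2(G/N),
\]
where $U$ runs over the finitely generated subgroups of $G$, and $N$ over
the normal subgroups of finite index.

\begin{theoremalph}\label{thm:B}
Every complex Banach representation $\sigma$ satisfies
$\Sigma^q(X;\Z)\subseteq\LL^q(X,\sigma)^{\compl}$. In degree one,
\[
\Sigma^1(X;\Z)=\LL^1(X,\Pi)^{\compl}.
\]
In this equality, $\Pi$ may be replaced by $\ell^2(G)$ if $G$ is
amenable. It may be replaced by $\Pi_\fin$ if $G$ is LERF, or if $G$ is
amenable and residually finite.
\end{theoremalph}

This covers all finitely generated groups and all real characters. The
proof also describes the BNS invariant by a fixed point property.

\begin{corollary}\label{cor:fix}
A nonzero character $\chi$ of a finitely generated group $G$ lies in
$\Sigma^1(G)$ if and only if there is an $s>0$ with the following
property: every affine action of $G$ on a Hilbert space in which each $g$
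multiplies distances by $e^{-s\chi(g)}$ has a fixed point.
\end{corollary}

\subsection{Representations of finite rank}
Let $\TT^q(X)\subseteq\rS(G)$ be the closure of the union of the sets
$\rS(\Trop(\VV^{\le q}(X,L_\sigma)))$, over all bounded representations
of finite rank over all valued fields. It contains everything that
\eqref{eq:LS} excludes from $\Sigma^q(X;\Z)$. Up to rescaling,
tropicalization over $\Z$ is a union of tropicalizations over valued
prime fields \cite[Prop.~3.9]{LL}. Hence $\TT^q(X)$ also contains the set
that \cite[Question~1.3]{LS} compares with $\Sigma^q(X;\Z)^{\compl}$.

\begin{theoremalph}\label{thm:C}
Each of the following occurs for some finite complex $X$.
\begin{enumerate}
\item The group $G$ is a hyperbolic subgroup of some $\GL_n(\Z)$ with
$b_1(G)=1$, and both $\Sigma^1(X;\Z)$ and $\TT^1(X)$ are empty.
\item The bound \eqref{eq:LS} for $q=1$ is vacuous for every $\sigma$
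with finite image, but it is an equality for a representation onto
$\SL_3(\Z)$ with the $2$-adic valuation.
\item The union of the amoebas of $\VV^{\le1}(X,L_\sigma)$, over complex
$\sigma$ with finite image, has a limit direction outside $\TT^1(X)$.
\item The group $G$ is nilpotent, $\rS(G)$ is a circle, and
$\Sigma^2(X;\Z)$ misses an open half-circle. Yet $\TT^2(X)$ has at most
two points, and $\LL^2(X,\sigma)=\emptyset$ for every complex Banach
representation $\sigma$.
\end{enumerate}
\end{theoremalph}

Part (2) settles the problem in \cite[Rem.~5.7]{LS}. By part (3),
Theorem~\ref{thm:B} can exclude a direction that no instance of
\eqref{eq:LS} excludes, even if only the jump loci of finite-image
representations are used. By part (4), the equality in
Theorem~\ref{thm:B} does not extend to degree two.

\subsection{Further directions}
We do not classify the spaces with $\Sigma^q(X;\Z)=\TT^q(X)^{\compl}$.
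In view of Theorem~\ref{thm:B} and \cite{HK}, a natural case to decide is
that of finitely presented LERF groups, with $q=1$.

\subsection{Organization}
Section~\ref{sect:upper} proves the upper bounds.
Section~\ref{sect:sharp} completes the proof of Theorem~\ref{thm:A}, and
Section~\ref{sect:unitary} that of Theorem~\ref{thm:B}. The examples of
Theorem~\ref{thm:C} are in Section~\ref{sect:examples}.

\section{Upper bounds for the BNSR invariants}\label{sect:upper}

We first express the speed in terms of completions of $\Z G$, and then
derive the inclusions in Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Weighted Novikov--Sikorav completions}\label{ss:nov}
Fix $w\in H^1(X;\R)$ and $\ell\ge0$, and put
\[
\omega(g)=w(g)-\ell|g|,\qquad
\nu\Big(\sum n_gg\Big)=\min\{\omega(g)\mid n_g\ne0\}.
\]
Since $\omega(gh)\ge\omega(g)+\omega(h)$, we have
$\nu(xy)\ge\nu(x)+\nu(y)$. Hence the completion
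$\Lambda=\Lambda_{w,\ell}$ of $\Z G$ for the norm $e^{-\nu}$ is a ring.
Its elements are the series on whose support $\omega$ tends to $+\infty$.

For $\ell=0$ this is the ring denoted $\widehat{\Z G}_{-w}$ in \cite{LS},
whose sign conventions we follow. Sikorav's criterion, in the form proved
in \cite{FGS} (see also \cite[Thm.~4.4]{LS}), states that for $w\ne0$,
\begin{equation}\label{eq:sik}
[w]\in\Sigma^q(X;\Z)\iff H_i(X;\Lambda_{w,0})=0\text{ for all }i\le q.
\end{equation}
With these conventions, $\Sigma^1(X;\Z)=-\Sigma^1(G)$. Here
$[\chi]\in\Sigma^1(G)$ means that $\{g\mid\chi(g)\ge0\}$ spans a
connected subgraph of the Cayley graph with edges $\{g,gs\}$, $s\in E$.

Let $n_i$ be the number of $i$-cells. For a normed $G$-module $V$ and
$i\le q$, we give $C_i\otimes_GV=V^{n_i}$ the maximum norm.

\begin{lemma}\label{lem:neumann}
Let $G$ act by continuous automorphisms on a complete normed abelian
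group $V$, and let $\phi$ be a $q$-deformation. If every $\phi_i$ acts on
$V^{n_i}$ with Lipschitz constant less than $1$, then $H_i(X;V)=0$ for
all $i\le q$.
\end{lemma}

\begin{proof}
If $z$ is an $i$-cycle, then so is $\phi_iz=z-\partial_{i+1}h_iz$. The
series $\sum_{n\ge0}\phi_i^nz$ therefore converges to a cycle $z'$, and
$z=(1-\phi_i)z'=\partial_{i+1}h_iz'$.
\end{proof}

\begin{lemma}\label{lem:speed}
The function $\kappa^q$ is finite, continuous, and positively
homogeneous. For $\ell\ge0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa^q(w)>\ell$;
\item[(b)] $\omega>0$ on the support of some $q$-deformation;
\item[(c)] $H_i(X;\Lambda_{w,\ell})=0$ for all $i\le q$.
\end{enumerate}
In particular, $\kappa^q(w)>0$ if and only if $w\ne0$ and
$[w]\in\Sigma^q(X;\Z)$.
\end{lemma}

\begin{proof}
Put $\|w\|=\max_{s\in E}|w(s)|$, so that $|w(g)|\le\|w\|\,|g|$. Every
deformation has nonempty support, because $H_0(X;\Z)\ne0$. It follows
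that $\kappa^q(w)\le\|w\|$. The same estimate gives
$|\kappa^q(w)-\kappa^q(w')|\le\|w-w'\|$, and homogeneity is clear.

Conditions (a) and (b) are equivalent because supports are finite, and
(b) implies (c) by Lemma~\ref{lem:neumann}. Assume (c). As
$C_*\otimes_G\Lambda$ is free, there are finite matrices $\hat h_i$ over
$\Lambda$ with $\partial_{i+1}\hat h_i+\hat h_{i-1}\partial_i=1$ for
$i\le q$. Truncate them to matrices $h_i$ over $\Z G$. The resulting
deformation is
\[
\phi_i=\partial_{i+1}(\hat h_i-h_i)+(\hat h_{i-1}-h_{i-1})\partial_i,
\]
and its entries have $\nu>0$ if the truncations are close enough. This
gives (b). The last claim follows from \eqref{eq:sik}.
\end{proof}

\subsection{The bounds}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $w=\upsilon\circ\rho$, and suppose that $\kappa^q(w)>\ell(\sigma)$.
Take $\phi$ as in Lemma~\ref{lem:speed}(b), with $\ell=\ell(\sigma)$. For
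$g\in\supp\phi$,
\[
\|(\sigma\otimes\rho)(g)\|\le e^{\ell(\sigma)|g|-w(g)}<1.
\]
The norm is ultrametric, so each $\phi_i$ acts with norm less than $1$.
By Lemma~\ref{lem:neumann}, $\rho\notin\VV^{\le q}(X,L_\sigma)$. Since
$\{\kappa^q\le\ell(\sigma)\}$ is closed, the claim follows.
\end{proof}

Over $\C$ we define $\ell(\sigma)$ by the same formula. The next
proposition implies the first assertion of Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:complex}
Let $[\chi]\in\Sigma^q(X;\Z)$ and $\ell\ge0$. There are a neighborhood
$\mathcal U$ of $[\chi]$ and a number $R>0$ with the following property.
For every complex Banach representation with $\ell(\sigma)\le\ell$, the
amoeba of $\VV^{\le q}(X,L_\sigma)$ contains no $w$ with
$[w]\in\mathcal U$ and $\|w\|\ge R$.
\end{proposition}

\begin{proof}
Choose $\phi$ with $\chi>0$ on $\supp\phi$. There are $\mathcal U$ and
$\delta>0$ such that $w\ge\delta\|w\|$ on $\supp\phi$ whenever
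$[w]\in\mathcal U$. If such a $w$ equals $-\log|\rho|$, then under
$\sigma\otimes\rho$ each $\phi_i$ has norm at most $Ce^{-\delta\|w\|}$,
where $C$ depends only on $\phi$ and $\ell$. Apply
Lemma~\ref{lem:neumann}.
\end{proof}

\section{Sharpness in all degrees}\label{sect:sharp}

We keep the notation of \S\ref{ss:nov}. Our aim is to turn nonzero
homology over $\Lambda$ into nonzero homology over a valued field.

\subsection{A noncommutative valuation lemma}
For a complete valued field $(\k,\upsilon)$, let $\Lambda_\k$ be the
completion of $\k G$ with respect to
\[
\nu_\k\Big(\sum a_gg\Big)=\min_g\big(\upsilon(a_g)+\omega(g)\big).
\]
Integers have nonnegative valuation, so there is a continuous ring
homomorphism $\Lambda\to\Lambda_\k$.

\begin{lemma}\label{lem:val}
Let $I$ be a maximal right ideal of $\Lambda$. Then
$I\Lambda_\k\ne\Lambda_\k$ for one of the following fields $\k$: the
field $\Q$ or some $\F_p$ with the trivial valuation, or some $\Q_p$ with
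a positive multiple of the $p$-adic valuation $\upsilon_p$.
\end{lemma}

\begin{proof}
Let $M=\Lambda/I$, and let $m_0\in M$ be the class of $1$. Since $M$ is
simple, each prime acts on it either as zero or bijectively. If $pM=0$,
then $I\supseteq p\Lambda$, and we may take $\k=\F_p$, because
$\Lambda_{\F_p}=\Lambda/p\Lambda$. So assume that $M$ is a $\Q$-vector
space. We may also assume that $I\Lambda_\Q=\Lambda_\Q$.

\smallskip\noindent\emph{Step 1: choosing the valuation.}
For $a\in\Q^\times$, set
\[
f(a)=\sup\{\nu(y)\mid y\in\Lambda,\ m_0y=am_0\}.
\]
We have $f(a)>-\infty$, since $m_0$ generates $M$. Also $f(1)=0$:
if $m_0y=m_0$ with $\nu(y)>0$, then $I$ would contain the unit $1-y$.
If $m_0y=am_0$ and $m_0y'=bm_0$, then $m_0yy'=abm_0$. Hence
$f(ab)\ge f(a)+f(b)$. In particular, $f(a)\le-f(a^{-1})$ is finite. By
Fekete's lemma the limit
\[
r(a)=\lim_{j\to+\infty}f(a^{-j})/j
\]
exists. It satisfies $f(a^{-1})\le r(a)\le-f(a)$ and $r(ab)\ge r(a)+r(b)$.

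Write $1=\sum x_ib_i$ with $x_i\in I$ and $b_i\in\Lambda_\Q$. Approximate
the $b_i$ by elements of $\Q G$ and clear denominators. This gives an
integer $n\ge1$ and an element $x\in I$ with $\nu(n-x)>0$. As
$m_0(n-x)=nm_0$, we get $f(n)>0$, and so $r(n)<0$. Therefore $r(p)<0$ for
some prime $p$ dividing $n$. Put
\[
\alpha=-r(p)>0,\qquad d(j)=f(p^{-j})+\alpha j\quad(j\in\Z).
\]
Then $d(j)=o(j)$ as $j\to+\infty$. We claim that
$\k=(\Q_p,\alpha\upsilon_p)$ works.

\smallskip\noindent\emph{Step 2: the ideal stays proper.}
Suppose that $1\in I\Lambda_\k$. The ring $\Z[1/p]G$ is dense in
$\Lambda_\k$. Approximating and clearing denominators again, we find
$k\ge0$, $x\in I$, and $\delta>0$ such that $y=p^k-x\in\Lambda$ satisfies
$\nu_\k(y)\ge k\alpha+\delta$. Choose an integer $J>k$ with
$J\alpha+\nu(y)\ge k\alpha+\delta$. Sort the terms $n_gg$ of $y$
according to the value $l=\min(\upsilon_p(n_g),J)$. We obtain
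\[
y=\sum_{l=0}^Jp^ly_l,\qquad y_l\in\Lambda,\qquad
\nu(y_l)\ge(k-l)\alpha+\delta.
\]
Multiplying the relation $p^km_0=m_0y$ by $p^{-j-k}$ gives
\[
p^{-j}m_0=\sum_{l=0}^J\big(p^{-(j+k-l)}m_0\big)y_l.
\]
Thus $f(p^{-j})\ge\min_l\big(f(p^{-(j+k-l)})+\nu(y_l)\big)$, and hence
\[
d(j)\ge\delta+\min_{0\le l\le J}d(j+k-l)\qquad\text{for all }j\in\Z.
\]
So each $j$ is within distance $J$ of some $j'$ with
$d(j')\le d(j)-\delta$. Start at $2JN$ and take $N$ such steps. We reach
an integer $j_N\in[JN,3JN]$ with $d(j_N)\le d(2JN)-N\delta$. For large
$N$, this contradicts $d(j)=o(j)$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
One inclusion is part (1). For the other, let $\kappa^q(w)\le\ell$. By
Lemma~\ref{lem:speed}, there is a least $i\le q$ with
$H_i(X;\Lambda)\ne0$. The free complex $C_*\otimes_G\Lambda$ is exact
below degree $i$. It is therefore the direct sum of a contractible
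complex and the complex
\[
\cdots\longrightarrow C_{i+1}\otimes_G\Lambda\longrightarrow Z_i
\longrightarrow0,
\]
where the module of cycles $Z_i$ is a direct summand of $\Lambda^{n_i}$.
Consequently, $H_i(X;\Lambda)$ is finitely generated, and
$H_i(X;V)=H_i(X;\Lambda)\otimes_\Lambda V$ for every left
$\Lambda$-module $V$. Choose a simple quotient $\Lambda/I$ of
$H_i(X;\Lambda)$, and let $\k$ be given by Lemma~\ref{lem:val}.

Let $\K$ be a complete valued extension of $\k$ with value group $\R$.
There is a $\k$-linear map $P\colon\K\to\k$ with $P(1)=1$ and
$|P(a)|\le|a|$. For $\k=\Q_p$, this is Ingleton's Hahn--Banach theorem
\cite{In}. For trivially valued $\k$, take any functional that sends $1$
to $1$ and kills $\{a\mid|a|<1\}$. Applied to coefficients, $P$ gives a
left $\Lambda$-linear map $\Lambda_\K\to\Lambda_\k$ that fixes $1$. Hence
$1\notin I\Lambda_\K$. Since $H_i(X;\Lambda_\K)$ maps onto
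$\Lambda_\K/I\Lambda_\K$, it is nonzero.

As $w$ factors through a free abelian group, there is a character
$\rho\colon G\to\K^\times$ with $\upsilon\circ\rho=w$. Sending
$\sum a_gg$ to the function $g\mapsto a_g\rho(g)$ is an isomorphism of
$G$-modules $\Lambda_\K\cong\lambda_{\K,\ell}\otimes\rho$. Thus
$\rho\in\VV^{\le q}(X,L_{\lambda_{\K,\ell}})$, as required.

Taking $\ell=\kappa^q(w)$ gives the statement on least distortion. Taking
$\ell=0$ and using Lemma~\ref{lem:speed} gives \eqref{eq:main}.
\end{proof}

\section{Unitary representations and the BNS invariant}\label{sect:unitary}

In this section $q=1$. For unitary representations, $\pi'\prec\pi$
denotes weak containment: $\|\pi'(f)\|\le\|\pi(f)\|$ for all $f\in\C G$.
Equivalently, $\pi'$ factors through the $C^*$-algebra $C^*_\pi$
generated by $\pi(G)$; see \cite[App.~F]{BHV}.

\subsection{Weak containment}

\begin{lemma}\label{lem:transfer}
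Let $\pi'\prec\pi$ and $w\ne0$. If $H_1(X;\pi\otimes e^{-w})=0$, then
$H^1(G;\pi'\otimes e^{w})=0$.
\end{lemma}

\begin{proof}
Let $V$ be the space of $\tau=\pi\otimes e^{-w}$, and give the spaces
$V^n$ their Hilbert norms. The closed subspace
$\ker\partial_1\subseteq V^{n_1}$ is a countable union of the images of
$\partial_2$ on finite sets of $2$-cells. By Baire's theorem and the open
mapping theorem, one of these images is all of $\ker\partial_1$. Let $Y$
be the $1$-skeleton together with those finitely many $2$-cells, and work
with the complex of $Y$.

If $w(t)\ne0$, then $\tau(t)-1$ is invertible, so $\partial_1$ is onto.
Hence the Laplacian
\[
\Delta=\partial_1^*\partial_1+\partial_2\partial_2^*
\]
is invertible on both summands of
$V^{n_1}=(\ker\partial_1)^\perp\oplus\ker\partial_1$. We have
$\Delta=\pi(D_w)$ for a self-adjoint matrix $D_w$ over $\C G$ that
depends only on $Y$ and $w$. The inverse of $\Delta$ has entries in
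$C^*_\pi$, so $\pi'(D_w)$ is invertible too.

Now let $\partial_1,\partial_2,\Delta$ refer to $\pi'\otimes e^{-w}$.
The coboundary maps of $Y$ with coefficients in $\pi'\otimes e^w$ are
$\partial_1^*$ and $\partial_2^*$. Let $\partial_2^*z=0$, and write
$z=\Delta u$. Then $\partial_2^*\partial_2\partial_2^*u=0$, so
$\partial_2\partial_2^*u=0$ and $z=\partial_1^*\partial_1u$. Thus
$H^1(Y;\pi'\otimes e^w)=0$. This group contains
$H^1(X;\pi'\otimes e^w)=H^1(G;\pi'\otimes e^w)$.
\end{proof}

The next lemma is standard; compare \cite{LSh}.

\begin{lemma}\label{lem:perm}
We have $\ell^2(\Omega)\prec\Pi$ for every $G$-set $\Omega$. If $G$ is
amenable, then $\Pi\prec\ell^2(G)$. If $G$ is LERF, or amenable and
residually finite, then $\Pi\prec\Pi_\fin$.
\end{lemma}

\begin{proof}
Suppose that the indicator functions of subgroups $U_n$ converge
pointwise to that of $U$. For each $f\in\C G$, the norm of
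$f\delta_{U_n}\in\ell^2(G/U_n)$ is eventually equal to that of
$f\delta_U\in\ell^2(G/U)$. As $\delta_U$ is a cyclic vector, it follows
that $\ell^2(G/U)\prec\bigoplus_n\ell^2(G/U_n)$.

Every subgroup is such a limit of finitely generated subgroups, and every
separable subgroup is such a limit of subgroups of finite index. This
proves the first claim and the claim for LERF groups. It also gives
$\ell^2(G)\prec\Pi_\fin$ for residually finite $G$. Finally, every
unitary representation of an amenable group is weakly contained in
$\ell^2(G)$, by the Hulanicki--Reiter theorem \cite[App.~G]{BHV}.
\end{proof}

\subsection{The tree of a character}

\begin{proposition}\label{prop:tree}
Let $\psi\ne0$ and $[\psi]\notin\Sigma^1(G)$. Then
$H^1(G;\pi\otimes e^{-\psi})\ne0$ for some unitary representation
$\pi\prec\Pi$.
\end{proposition}

\begin{proof}
For $c\in\R$, let $\Gamma_c$ be the subgraph of the Cayley graph spanned
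by $\{\psi\ge c\}$. Put
\[
T=\{(c,Z)\mid c\in\R,\ Z\text{ a component of }\Gamma_c\},\qquad
g(c,Z)=(c+\psi(g),gZ).
\]
The set $T$ is the union of the rays $R_g=\{(c,Z)\mid g\in Z\}$, and
$gR_h=R_{gh}$. The coordinate $c$ identifies $R_g$ with
$(-\infty,\psi(g)]$. Since the Cayley graph is connected, any two of
these rays meet in a subray. The Lebesgue measures on the rays therefore
fit together to a $G$-invariant, $\sigma$-finite measure on $T$. Let
$\pi$ be the representation on $L^2(T)$, and let
$\tau=\pi\otimes e^{-\psi}$.

\smallskip\noindent\emph{A nontrivial cocycle.}
Consider the functions $\xi_g=e^{-c}\mathbf 1_{R_g}$ on $T$. They are not
square integrable, but their differences are. The formula for $\tau$
makes sense on all functions, and it gives $\tau(g)\xi_h=\xi_{gh}$. Hence
$b(g)=\xi_g-\xi_1$ is a cocycle with values in $\tau$. Suppose that
$b(g)=\tau(g)\eta-\eta$ for some $\eta\in L^2(T)$. Then
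\begin{equation}\label{eq:close}
\|\xi_g-\xi_h\|\le\big(e^{-\psi(g)}+e^{-\psi(h)}\big)\|\eta\|
\qquad\text{for all }g,h\in G.
\end{equation}
By hypothesis, there are vertices $g_1,g_2$ in different components of
$\Gamma_0$. Take $t\in E$ with $\psi(t)>0$. For $n\ge0$, the vertices
$g_1t^n$ and $g_2t^n$ stay in those components. So for large $n$ their
rays pass over $0\le c\le1$ and are disjoint there, which gives
\[
\|\xi_{g_1t^n}-\xi_{g_2t^n}\|^2\ge2\int_0^1e^{-2c}\,dc.
\]
This contradicts \eqref{eq:close} as $n\to\infty$. Thus $[b]\ne0$.

\smallskip\noindent\emph{Weak containment.}
Let $G$ act by translations on the countable abelian group $A=\psi(G)$,
which we give the counting measure. Normalized indicator functions of
F{\o}lner sets are almost invariant vectors in $\ell^2(A)$. Hence
$\pi\prec\pi\otimes\ell^2(A)=L^2(T\times A)$. The function
$((c,Z),a)\mapsto c-a$ on $T\times A$ is $G$-invariant. Its fibers
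$\Omega_r$ are countable $G$-sets, and
\[
\|F\|^2=\int_\R\|F|_{\Omega_r}\|^2_{\ell^2(\Omega_r)}\,dr
\qquad\text{for }F\in L^2(T\times A).
\]
Applying Lemma~\ref{lem:perm} to each fiber gives
$\|fF\|\le\|\Pi(f)\|\,\|F\|$ for all $f\in\C G$. Therefore $\pi\prec\Pi$.
\end{proof}

\subsection{The equality in degree one}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The inclusion is Proposition~\ref{prop:complex}. Let $\sigma$ be any
unitary representation with $\Pi\prec\sigma$. By Lemma~\ref{lem:perm},
this covers all the cases in the statement. Let $w\ne0$ with
$[w]\notin\Sigma^1(X;\Z)$. Then $[-w]\notin\Sigma^1(G)$, so
Proposition~\ref{prop:tree} gives $\pi\prec\sigma$ with
$H^1(G;\pi\otimes e^w)\ne0$. By Lemma~\ref{lem:transfer},
$H_1(X;\sigma\otimes e^{-w})\ne0$. The same holds for all positive
multiples of $w$. Thus the amoeba contains the whole ray through $w$, and
$[w]\in\LL^1(X,\sigma)$.
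\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fix}]
After complexification, the fixed point property says that
$H^1(G;\pi\otimes e^{-s\chi})=0$ for all unitary $\pi$. If
$[\chi]\notin\Sigma^1(G)$, this fails for every $s>0$, by
Proposition~\ref{prop:tree}. Otherwise, let $X$ be a presentation complex
with finite $1$-skeleton, so that $[-\chi]\in\Sigma^1(X;\Z)$.
Proposition~\ref{prop:complex} gives an $s>0$ with
$H_1(X;\pi\otimes e^{s\chi})=0$ for all unitary $\pi$. Now apply
Lemma~\ref{lem:transfer} with $\pi'=\pi$.
\end{proof}

\begin{remark}\label{rem:gap}
Suppose that $X$ has finite $2$-skeleton, and form $D_w$ from all the
$2$-cells. The computation that ends the proof of
Lemma~\ref{lem:transfer} applies to cycles as well. So for $w\ne0$, the
group $H_1(X;\pi\otimes e^{-w})$ vanishes if and only if $\pi(D_w)$ is
invertible. For LERF groups, Theorem~\ref{thm:B} thus becomes a statement
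about finite matrices: $[w]\in\Sigma^1(X;\Z)$ if and only if, for some
$s>0$, the least eigenvalue of $D_{sw}$ is bounded away from zero over
all finite regular covers of $X$.
\end{remark}

\section{Examples}\label{sect:examples}

After a reduction that we use repeatedly, we prove the four parts of
Theorem~\ref{thm:C} in turn. In the first three, $X$ is a finite
presentation complex of $G$.

\subsection{Normalized cocycles}
Let $\sigma$ be a bounded representation of finite rank over a complete,
algebraically closed valued field $\K$. Let $\tau=\sigma\otimes\rho$ act
on $V$, and put $w=\upsilon\circ\rho$. For a suitable ultrametric norm,
$\|\tau(g)x\|=e^{-w(g)}\|x\|$. We say that $\tau$ has \emph{slope} $w$.
The eigenvalues of $\tau(g)$ then have valuation $w(g)$. The dual
$\tau^*$ has slope $-w$, and $H^i(X;\tau)$ is dual to $H_i(X;\tau^*)$.

Suppose that $w(t)\ne0$. Then $\tau(t)-1$ is invertible. So
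$H^0(G;\tau)=0$, and each class in $H^1(G;\tau)$ contains exactly one
cocycle with $b(t)=0$, which we call \emph{normalized}. A normalized
cocycle satisfies $b(tgt^{-1})=\tau(t)b(g)$. This has two consequences.
\begin{enumerate}
\item[(i)] The cocycle $b$ vanishes on the centralizer of $t$.
\item[(ii)] If $tNt^{-1}=N$ and $b$ is bounded on $N$, then $b|_N=0$,
because $\sup_N\|b\|=e^{-w(t)}\sup_N\|b\|$.
\end{enumerate}

\subsection{A linear hyperbolic group}
We combine the Rips construction \cite{Ri} with a group without finite
quotients, an idea taken from the construction of Grothendieck pairs
\cite{BrG}. Let $H$ be Higman's group \cite{Hi}. It is infinite and
perfect, has four generators and four relators, and has no nontrivial
finite quotient. Write
\[
Q=\langle t\rangle*H=\langle x_1,\dots,x_5\mid r_1,\dots,r_4\rangle,
\qquad t=x_1.
\]
Let $G$ be generated by $x_1,\dots,x_5,a_1,a_2$, with relations that
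equate the $24$ words $r_j$ and $x_i^{\pm1}a_kx_i^{\mp1}$ to the words
\[
W_m=\prod_{j=mL+1}^{(m+1)L}a_1a_2^ja_1^{-1}a_2^{-j},\qquad1\le m\le24.
\]
For large $L$, a subword $a_1^{\pm1}a_2^{j}a_1^{\mp1}$ with $|j|>L$ occurs
at most once among the cyclic relators and their inverses. So pieces have
length $O(L)$, while relators have length at least $2L^2$, and the
presentation is $C'(1/6)$. Hence $G$ is hyperbolic and virtually special
\cite{Wi,Ag}, and it embeds in some $\GL_n(\Z)$ \cite{HW}.

The subgroup $N=\langle a_1,a_2\rangle$ is normal, it lies in $[G,G]$,
and $G/N=Q$. Thus $b_1(G)=1$ and $\rS(G)=\rS(Q)$. A nontrivial free
product has empty BNS invariant, and the complement of $\Sigma^1$ pulls
back under epimorphisms \cite{BNS}. Therefore $\Sigma^1(G)=\emptyset$.

Let $\tau$ have slope $w\ne0$, so that $w(t)\ne0$, and let $b$ be a
normalized cocycle. The group $N$ acts isometrically, so the ultrametric
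inequality bounds $\|b\|$ on $N$ by $\max_k\|b(a_k)\|$. By (ii),
$b|_N=0$. Hence $b$ descends to a cocycle $Q\to V^N$. Finitely generated
linear groups are residually finite, by Mal'cev's theorem, so $H$ acts
trivially on $V^N$. Then $b|_H$ is a homomorphism from a perfect group to
an abelian one, and so it vanishes. Thus $b=0$, and
$\TT^1(X)=\emptyset$. This proves part (1).\qed

\subsection{Infinite image versus finite image}\label{ss:sl3}
Let $P=\Z[1/2]^3$ and $G=P\rtimes(\SL_3(\Z)\times\langle t\rangle)$,
where $t$ acts as multiplication by $2$. This is a properly ascending HNN
extension of $B=\Z^3\rtimes\SL_3(\Z)$. It is finitely presented with
$b_1(G)=1$, and $\Sigma^1(X;\Z)$ consists of exactly one of the two
points of $\rS(G)$ \cite{BNS}.

Let $\sigma$ have finite image, of order $m$, and let $b$ be a normalized
cocycle for a representation $\tau=\sigma\otimes\rho$ of nonzero slope.
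The character $\rho$ is trivial on the perfect group $P\rtimes\SL_3(\Z)$.
Hence $\tau$ is trivial on $mP$ and on the powers $E_{ij}^m$ of the
elementary matrices. It follows that $b|_{mP}$ is additive and invariant
under each $E_{ij}^m$. So $b$ kills the subgroups $(E_{ij}^m-1)mP$, which
generate $m^2P$. As $P/m^2P$ is finite, $b$ is bounded on $P$. By (i) and
(ii), $b=0$. Thus \eqref{eq:LS} is vacuous for $\sigma$.

Now let $\sigma$ be the projection $G\to\SL_3(\Z)$, regarded over $\Q_2$,
and let $\rho(t)=2$. The projection $G\to P\subset\Q_2^3$ is a nonzero
normalized cocycle for $\sigma\otimes\rho$. Hence the tropical variety of
the integral representation $\sigma^*$ contains a nonzero point. Since
$\Sigma^1(X;\Z)^{\compl}$ is a single point, \eqref{eq:LS} is an equality
for $\sigma^*$. This proves part (2).\qed

\begin{remark}
For this linear group, $\LL^1(X,\Pi_\fin)=\emptyset$. So residual
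finiteness alone does not suffice in the last assertion of
Theorem~\ref{thm:B}.

Indeed, $B$ and its subgroup $tBt^{-1}$ have property~(T) \cite{BHV}, and
they have the same image in every finite quotient of $G$. Their Kazhdan
projections therefore agree in $C^*_{\Pi_\fin}$, so they have the same
invariant vectors in every $\pi\prec\Pi_\fin$. Consider an affine action
with linear part $\pi\otimes e^w$, where $w\ne0$. The fixed set $F$ of
$B$ is a nonempty closed affine subspace. It lies in $tF$ and has the
same direction, so $F=tF$. As $t$ or $t^{-1}$ is a strict contraction,
$G$ fixes a point of $F$. Thus $H^1(G;\pi\otimes e^w)=0$, and so
$\pi(D_w)$ is injective, for all $\pi\prec\Pi_\fin$. By the GNS
construction, $\Pi_\fin(D_w)$ is invertible, and Remark~\ref{rem:gap}
applies.
\end{remark}

\subsection{A direction seen only in the limit}
Put $\Phi(y)=y^2-y+1$ and
\[
P=\Z[y^{\pm1},(1+y)^{-1},\Phi(y)^{-1}],\qquad G_1=P\rtimes\Z^3,
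\]
where the basis $y,u,t$ of $\Z^3$ acts as multiplication by $y$, $1+y$,
and $\Phi(y)$. The group $G_1$ is an ascending HNN extension of
Baumslag's finitely presented group
$\Z[y^{\pm1},(1+y)^{-1}]\rtimes\Z^2$ \cite{Ba}. Hence
\[
G=\langle G_1,r\mid ryr^{-1}=y^6,\ rtr^{-1}=t\rangle
\]
is finitely presented. Let $\chi$ be the character with $\chi(t)=1$ that
kills $P$, $y$, $u$, and $r$.

We first show that $\TT^1(X)\subseteq\{[w]\mid w(t)=0\}$. Let $\tau$ have
slope $w$ with $w(t)\ne0$. By (i), a normalized cocycle vanishes on $r$.
So it suffices to prove that $H^1(G_1;W)=0$ for each composition factor
$W$ of $\tau|_{G_1}$. By Clifford's theorem, $W|_P$ is a sum of
characters that are either all nontrivial or all trivial. In the first
case $H^*(P;W)=0$, since $P$ is abelian, and so $H^1(G_1;W)=0$.

In the second case, $W$ is a character $\theta$ of $\Z^3$. A nonzero
normalized cocycle would restrict to a nonzero equivariant homomorphism
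$P\to W$. This would force $\theta(t)=\Phi(\zeta)$, where
$\zeta=\theta(y)$. Taking sixth powers permutes the eigenvalues of
$\tau(y)$, so $\zeta$ is a root of unity of order prime to $6$. Its
residue $\bar\zeta$ is not a root of $\Phi$: otherwise $\bar\zeta^6=1$,
hence $\bar\zeta=1$, whereas $\Phi(1)=1$. Thus
$w(t)=\upsilon(\Phi(\zeta))=0$, a contradiction.

Next we work over $\C$. For $n$ prime to $6$, let $\sigma_n$ be the
permutation representation on $\Z/n$ in which $y$ adds $1$, $r$
multiplies by $6$, and $P$, $u$, $t$ act trivially. Let $\zeta^n=1$, and
let $\xi$ be a $\zeta$-eigenvector of $\sigma_n(y)$. Define a character
$\rho$, trivial on $P$, $y$, and $r$, by $\rho(u)=1+\zeta$ and
$\rho(t)=\Phi(\zeta)$. The formula
\[
b(fz)=f(\zeta)\,\xi\qquad(f\in P,\ z\in\Z^3)
\]
defines a cocycle on $G_1$ with values in $\sigma_n\otimes\rho$. It
extends to $G$ by $b(r)=0$. If $|\Phi(\zeta)|<1$, then $t$ fixes no
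nonzero vector, so $b$ is not a coboundary. As $\sigma_n$ is self-dual,
$\rho^{-1}\in\VV^{\le1}(X,L_{\sigma_n})$.

Let $n$ and $\zeta$ vary so that $\zeta\to e^{\pi i/3}$. Then
$\rho(t)\to0$ and $|\rho(u)|\to\sqrt3$. So the points $\log|\rho|$ of the
amoebas tend to infinity in the direction $[-\chi]$, which is not in
$\TT^1(X)$. This proves part (3).\qed

\subsection{A nilpotent example in degree two}
Let $Y$ be the Heisenberg nilmanifold. Its fundamental group $G$ is
generated by $x$ and $y$, with $z=[x,y]$ central. Since $G$ is
polycyclic, $\Sigma^2(Y;\Z)=\rS(G)$ \cite{BR}. Form $X$ from $Y\vee S^2$
by attaching two $3$-cells along the elements $2$ and $x-z+1$ of
$\pi_2(Y\vee S^2)=\Z G$. For every $G$-module $V$, the spaces $X$ and $Y$
have the same homology in degrees $0$ and $1$, and
\[
H_2(X;V)=H_2(Y;V)\oplus V/\big(2V+(x-z+1)V\big).
\]
The last summand vanishes over $\C$. Hence
$\LL^2(X,\sigma)=\LL^2(Y,\sigma)=\emptyset$, by
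Proposition~\ref{prop:complex}.

Suppose that $w(x)>0$. The part of $x-z+1$ of least $w$-degree is $1-z$,
which is not a unit in the domain $\F_2G$. So $x-z+1$ has no right
inverse in $\Lambda_{w,0}/2\Lambda_{w,0}$. By \eqref{eq:sik},
$[w]\notin\Sigma^2(X;\Z)$.

Finally, let $\tau$ have finite rank and slope $w\ne0$, and suppose that
$H_i(X;\tau)\ne0$ for some $i\le2$. By Theorem~\ref{thm:A}(1), the
homology of $Y$ does not contribute. So $\K$ has characteristic $2$, and
$\tau(x)-\tau(z)+1$ is singular. As $x$ and $z$ commute, $\tau(x)$ has an
eigenvalue $\zeta-1$, where $\zeta$ is an eigenvalue of $\tau(z)$. The
generalized $\zeta$-eigenspace of $\tau(z)$ is $G$-invariant, and the
commutator $z$ has determinant $1$ on it. Thus $\zeta$ is a root of
unity. Then $\zeta-1$ is nonzero and algebraic over $\F_2$, so
$w(x)=\upsilon(\zeta-1)=0$. Therefore $\TT^2(X)$ has at most two points.
This proves part (4), and completes the proof of Theorem~\ref{thm:C}.\qed

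\end{document}
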